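\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newenvironment{proof}{\par\noindent{\it Proof:}\hspace{7pt}}{\hfill\rule{7pt}{7pt}\par\vspace{10pt}}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Optimal Tree Decay and Light Cones for Multi--Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
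\maketitle

\begin{abstract}
We determine the space decay of time--dependent multi--commutators for
interacting lattice fermions and quantum spins. Under the hypotheses of Bru
and de Siqueira Pedra, that is, for any short--range interaction with decay
function $\F$, a multi--commutator of order $k+1$ is at most $K^k\F(\Delta)$,
where $\Delta$ is the diameter of the set of sites involved. This decay is
attained. For pair interactions with any summable power law, the bound becomes
$K^k$ times a sum over trees in which every bond carries the full function
$\F$. This is optimal, up to a factor exponential in $k$, for every
configuration of distinct sites. For interactions that decay exponentially in
the tree length of their support, we prove a light cone bound in terms of a
space--time Steiner problem. Its velocity and decay rate do not depend on $k$,
and its prefactor does not depend on time. Time--dependent interactions and
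arbitrary on--site potentials are allowed throughout.
\end{abstract}

\noindent\textbf{MSC2020:} (Primary) 82C10, 82C20; (Secondary) 46L57, 05C05

\tableofcontents

\section{Introduction}

\emph{Lieb--Robinson bounds} \cite{LR,NS} state that two local observables
almost commute when their distance is large compared with the time between
them. Beyond first order, the response of a quantum system to a perturbation
is expressed by \emph{multi--commutators}
\begin{equation*}
\M=[\tau_{s_k}(B_k),[\ldots,[\tau_{s_1}(B_1),\tau_{s_0}(B_0)]\ldots]]
\end{equation*}
of observables $B_j$ located near sites $x_j\in\mathbb{Z}^d$. For free
fermions, $\Vert\M\Vert$ is controlled by a sum over trees whose bonds all
decay at the same rate \cite[Section 4]{BPH}. Bru and de Siqueira Pedra proved
a version of this for interacting systems \cite[Theorems 4.10, 4.11 and
5.4]{BP}. For the decay function $\F(r)=(1+r)^{-\alpha}$, their bound has the
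form
\begin{equation}
\Vert\M\Vert\leq K^k\sum_{T\in\mathcal{T}_{k+1}}\ \prod_{\{i,j\}\in T}
(1+|x_i-x_j|)^{-\varsigma/\max\{\mathfrak{d}_T(i),\mathfrak{d}_T(j)\}}\ ,
\qquad \varsigma<\alpha-d\ . \label{old}
\end{equation}
Here $K$ grows exponentially in time, $\mathcal{T}_{k+1}$ is the set of trees
in which each $j\geq1$ is joined to exactly one $i<j$, and $\mathfrak{d}_T$ is
the vertex degree. For exponential decay, the rate is divided by the degrees in
the same way. If all distances are of order $R$ then (\ref{old}) is of order
$R^{-\varsigma}$, however large $k$ is. It is summable over $x_1,\ldots,x_k$
only if $\varsigma>dk$.

It is natural to ask whether the degrees can be removed from (\ref{old}). For
general short--range interactions they cannot. We show that, under the
hypotheses of \cite{BP} and for every decay function,
\begin{equation}
\Vert\M\Vert\leq K^k\,\F\big(\max_{i,j}|x_i-x_j|\big)\ , \label{new1}
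\end{equation}
and that this decay is attained. Up to the value of $K$, the right--hand side
is smaller than the single term of (\ref{old}) given by the star centered at
$0$. The same holds for exponential decay.

The obstruction comes from many--body terms. For pair interactions and every
$\alpha>d$, we prove
\begin{equation}
\Vert\M\Vert\leq K^k\sum_{T}\ \prod_{\{i,j\}\in T}(1+|x_i-x_j|)^{-\alpha}\ ,
\label{new2}
\end{equation}
the sum being over all trees on $\{0,\ldots,k\}$. At distances of order $R$
this is of order $R^{-k\alpha}$. For every $k$ and every configuration of
distinct sites, some pair interaction attains (\ref{new2}) up to a factor
exponential in $k$. The bound follows from a more general one, valid for all
decay functions and for many--body interactions that themselves have tree
decay.

Finally, for finite--range interactions, and more generally under exponential
decay in the tree length of the supports, we obtain a light cone:
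\begin{equation}
\Vert\M\Vert\leq D^k\,\e^{-\mu\cL_v}\ . \label{new3}
\end{equation}
The constants $D,\mu,v$ depend neither on $k$ nor on the times. The quantity
$\cL_v$ is the least distance that has to be covered in excess of the speed
$v$ in order to link each point $(x_j,s_j)$ causally to the preceding ones.

Apart from \cite{BP}, the closest work is that of McDonough, Yin, Lucas and
Zhang \cite{MYLZ}. They treat finite--range and exponentially decaying spin
interactions in the case $s_1=\cdots=s_k$, and obtain a bound of the form
$C^k\e^{k\mu(v|s_0-s_1|-r)}$ for supports at mutual distance at least $r$.
Inequality (\ref{new3}) contains a bound of this form, and allows arbitrary
times and positions. Multi--commutators of sums of local terms, without time
evolution, are estimated in \cite[Lemma B.1]{HLW}. Bounds on connected
correlations of higher order are given in \cite{TGGG,AD}.

All our upper bounds come from one identity, Lemma \ref{hier}. For one
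commutator it is the usual starting point of Lieb--Robinson bounds \cite{NS},
and its iteration in Section \ref{sec cone} is a path expansion related to
those of \cite{CL,RWW}. On--site potentials are removed as in \cite{NRSS}.
Sums over trivalent trees are familiar from the tree graph inequalities of
percolation \cite{AN}, and Steiner lengths appear in cluster decompositions in
\cite{AADS}. The example of Section \ref{sec opt} grows an operator in stages,
in the spirit of the state transfer protocol of \cite{E}.

Two questions are left open. In (\ref{new1})--(\ref{new2}), $K$ grows
exponentially in time, whereas for $k=1$ and large $\alpha$ algebraic or
linear light cones are known \cite{FGCG,KS}. Also, we prove no lower bound
matching (\ref{new3}).

The main statements are Theorems \ref{thm diam}, \ref{thm tree},
\ref{thm poly}, \ref{thm opt} and \ref{thm cone}. They are arranged as follows:

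\begin{itemize}
\item Section \ref{sec setting} fixes the setting and derives the evolution
equation for multi--commutators.

\item Section \ref{sec decay} proves (\ref{new1}) and (\ref{new2}), together
with their optimality.

\item Section \ref{sec cone} proves (\ref{new3}).
\end{itemize}

\begin{notation}\mbox{}\newline
\emph{(i)} The letter $D$ stands for constants in $(0,\infty)$ that may change
from line to line. They may depend on $d$ and on the parameters
$\kappa,\F,m,A,\mu$ introduced below. They never depend on $k$, the sites, the
times, the volume, the interaction or the potential.\newline
\emph{(ii)} $|x|$ is the Euclidean norm of a vector, $|Z|$ is the cardinality
of a set, and $a_+\doteq\max\{a,0\}$.
\end{notation}

\section{Algebraic Setting\label{sec setting}}

\subsection{Local Algebras}

Let $\LL\doteq\mathbb{Z}^d$ and $\Lambda_L\doteq\LL\cap[-L,L]^d$. The algebra
$\U$ is either the CAR $C^*$--algebra of fermions with $N$ internal states per
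site, in which case $\kappa\doteq2^N$, or the quasi--local algebra of spins
with one--site space $\mathbb{C}^\kappa$. We write $\U_Z$ for the subalgebra
of a finite set $Z\subset\LL$ and $\U_Z^+$ for its even part. For spins, all
elements count as even. If $Z\cap Z'=\emptyset$ then $\U_Z^+$ commutes with
$\U_{Z'}$.

The algebra $\U_Z$ has a basis of $\kappa^{2|Z|}$ \emph{monomials} that is
orthonormal for the normalized trace. Each monomial is an ordered product of
one--site unitaries, one for each site of $Z$. (Use products of Majorana
operators, or Weyl matrices.) By the Cauchy--Schwarz inequality, the
coefficients $c_a$ of any $X\in\U_Z$ in this basis satisfy
\begin{equation}
\sum_a|c_a|\leq\kappa^{|Z|}\Vert X\Vert\ . \label{mono}
\end{equation}

For the lower bounds only, we assume that each $\U^+_{\{x\}}$ contains Pauli
matrices $\sigma_x^1,\sigma_x^2,\sigma_x^3$. This holds for spins with even
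$\kappa$ and for fermions with $N\geq2$. We set
$\sigma_x^+\doteq(\sigma_x^1+i\sigma_x^2)/2$.

\subsection{Interactions and Dynamics}

A \emph{decay function} is a non--increasing map
$\F:[0,\infty)\to(0,\infty)$, normalized by $\F(0)=1$, such that, with
$\F_{x,y}\doteq\F(|x-y|)$,
\begin{equation}
\Vert\F\Vert_1\doteq\sum_{y\in\LL}\F_{0,y}<\infty\ ,\qquad
\D\doteq\sup_{x,y\in\LL}\sum_{z\in\LL}\frac{\F_{x,z}\F_{z,y}}{\F_{x,y}}<\infty\ .
\label{conv}
\end{equation}
Note that $\D\geq1$. The standard examples are $(1+r)^{-\alpha}\e^{-ar}$ with
$\alpha>d$ and $a\geq0$.

An \emph{interaction} is a family of self--adjoint elements
$\Psi_Z^{(t)}\in\U_Z^+$, continuous in $t\in\mathbb{R}$. We always assume that
it is short--range:
\begin{equation}
\Vert\Psi\Vert_\infty\doteq\sup_{t\in\mathbb{R}}\ \sup_{x,y\in\LL}\
\frac{1}{\F_{x,y}}\sum_{Z\supseteq\{x,y\}}\Vert\Psi_Z^{(t)}\Vert<\infty\ .
\label{W}
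\end{equation}
It is a \emph{pair interaction} if $\Psi^{(t)}_Z=0$ for $|Z|>2$. A
\emph{potential} is a family of self--adjoint elements
$\mathbf{V}_x^{(t)}\in\U_{\{x\}}^+$, continuous in $t$, with no condition on
their norms. The finite--volume dynamics is the solution of
\begin{equation*}
\partial_t\tau_{t,s}^{(L)}(B)=\tau_{t,s}^{(L)}\Big(i\Big[
\sum_{Z\subseteq\Lambda_L}\Psi_Z^{(t)}+\sum_{x\in\Lambda_L}\mathbf{V}_x^{(t)},
B\Big]\Big)\ ,\qquad\tau_{s,s}^{(L)}(B)=B\ .
\end{equation*}
Under these conditions, $\tau_{t,s}^{(L)}$ converges strongly as $L\to\infty$
to $*$--automorphisms $\tau_{t,s}$ of $\U$ with
$\tau_{t,s}=\tau_{r,s}\tau_{t,r}$. See \cite[Corollary 5.2]{BP}.

\subsection{Multi--Commutators and Their Evolution Equation}

The following data are used in all statements: integers $k\geq1$ and
$m\geq0$, sites $x_0,\ldots,x_k\in\LL$, times $s_0,\ldots,s_k$ in a compact
interval $I$ of length $\T$, and elements
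\begin{equation*}
B_j\in\U_{\Lambda^{(j)}}\ ,\qquad\Vert B_j\Vert\leq1\ ,\qquad
\Lambda^{(j)}\doteq x_j+\Lambda_m\ ,
\end{equation*}
of which $B_1,\ldots,B_k$ are even. With $\tau_u\doteq\tau_{u,0}$, we set
\begin{equation*}
\nabla_j\doteq[\tau_{s_j}(B_j),\ \cdot\ ]\ ,\qquad
\M\doteq\nabla_k\cdots\nabla_1\tau_{s_0}(B_0)\ .
\end{equation*}
By the cocycle property, $\Vert\M\Vert$ does not depend on the choice of $0$
as reference time. We also put $\f\doteq\F(2m\sqrt{d})$, so that
$\F_{y,z}\geq\f$ for $y,z\in\Lambda^{(j)}$.

Two reductions are made in the proofs of all upper bounds. First, by strong
convergence, we work in a box $\Lambda_L$ that contains every $\Lambda^{(j)}$,
and drop $L$ from the notation. Second, we take $\mathbf{V}=0$. Indeed, let
$\upsilon_u$ be the dynamics of the potential alone. It preserves supports,
norms and parity. Differentiation shows that $\tau_u\upsilon_u^{-1}$ is the
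dynamics of the interaction $\upsilon_u(\Psi_Z^{(u)})$ with zero potential. It
remains to replace $B_j$ with $\upsilon_{s_j}(B_j)$. Our hypotheses involve
only the numbers $\Vert\Psi_Z^{(u)}\Vert$, so they are unaffected.

For $Z\subseteq\Lambda_L$, define the self--adjoint elements $h_Z$ and the
unitaries $V_Z$ by
\begin{equation*}
h_Z(u)\doteq\sum_{Z'\cap Z\neq\emptyset}\tau_u(\Psi_{Z'}^{(u)})\ ,\qquad
\partial_uV_Z(u,s)=ih_Z(u)V_Z(u,s)\ ,\qquad V_Z(s,s)=\mathbf{1}\ .
\end{equation*}
For $S=\{j_1<\cdots<j_n\}$, let $\nabla_S\doteq\nabla_{j_n}\cdots\nabla_{j_1}$,
with $\nabla_\emptyset$ the identity. Although the $\nabla_j$ do not commute,
the Leibniz rule holds in the form
\begin{equation}
\nabla_S(XY)=\sum_{S'\subseteq S}(\nabla_{S'}X)(\nabla_{S\setminus S'}Y)\ .
\label{leib}
\end{equation}

\begin{lemma}[Evolution equation for multi--commutators]\label{hier}
\mbox{}\newline
For any $X\in\U_Z$, $S\subseteq\{0,\ldots,k\}$ and $s,u\in\mathbb{R}$,
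\begin{align*}
\nabla_S\tau_u(X)={}&V_Z(u,s)\big(\nabla_S\tau_s(X)\big)V_Z(s,u)\\
&+i\sum_{\emptyset\neq S'\subseteq S}\int_s^uV_Z(u,u')\big[\nabla_{S'}h_Z(u'),
\nabla_{S\setminus S'}\tau_{u'}(X)\big]V_Z(u',u)\,\dd u'\ .
\end{align*}
The same holds for any finite sequence of inner derivations in place of the
$\nabla_j$.
\end{lemma}

\begin{proof}
Since the interaction is even, $\partial_u\tau_u(X)=i[h_Z(u),\tau_u(X)]$. Apply
$\nabla_S$ and use (\ref{leib}). The term $S'=\emptyset$ is
$i[h_Z(u),\nabla_S\tau_u(X)]$, which generates the conjugation by $V_Z$. The
formula follows by variation of constants.
\end{proof}

We will use the lemma with $s=s_j$, where $j=\min S$. Its first term then
vanishes unless $Z$ meets $\Lambda^{(j)}$.

\section{Space Decay of Multi--Commutators\label{sec decay}}

\subsection{General Short--Range Interactions}

We begin with the full class (\ref{W}). Let $\Delta\doteq\max_{i,j}|x_i-x_j|$.

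\begin{theorem}[Decay in the diameter]\label{thm diam}\mbox{}\newline
\emph{(i)} Upper bound. For any short--range interaction and any potential,
\begin{equation*}
\Vert\M\Vert\leq\big(D\,\e^{5\D\Vert\Psi\Vert_\infty\T}\big)^k\,\F(\Delta)\ .
\end{equation*}
\emph{(ii)} Optimality. For any distinct sites $x_0,\ldots,x_k$ and
$\T\leq1/2$, there are a time--independent interaction with
$\Vert\Psi\Vert_\infty\leq1$, one--site observables, and times in $[0,\T]$ such
that $\Vert\M\Vert\geq2^k\,\T\,\F(\Delta)$.
\end{theorem}

\begin{proof}
(i) At the cost of a factor $2$, we may take $B_0$ even or odd. If it is odd,
adjoin to the site $x_0$ one more fermion mode, absent from $\Psi$, and let
$\gamma$ be an odd unitary of this mode. Replacing $B_0$ with $\gamma B_0$
multiplies $\M$ by $\gamma$. As the number of modes plays no role below, we
may assume that all $B_j$ are even.

Let $\lambda\doteq\D\Vert\Psi\Vert_\infty$ and
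$w_x(Z)\doteq\sum_{z\in Z}\F_{z,x}\leq\Vert\F\Vert_1$. By
(\ref{conv})--(\ref{W}),
\begin{equation}
\sum_{Z'\cap Z\neq\emptyset}\Vert\Psi_{Z'}^{(u)}\Vert\,w_x(Z')\leq\lambda\,w_x(Z)\ ,
\qquad w_x(\Lambda^{(j)})\leq\D\f^{-1}\F_{z,x}\quad(z\in\Lambda^{(j)})\ .
\label{w}
\end{equation}
The localization of an element $Y\in\U$ near $x$ is measured by the seminorm
\begin{equation*}
N_x(Y)\doteq\sup\frac{\Vert[Y,\tau_u(X)]\Vert}{w_x(Z)}\ ,
\end{equation*}
where $u\in I$, $\emptyset\neq Z\subseteq\Lambda_L$, and $X\in\U_Z^+$ with
$\Vert X\Vert\leq1$.\smallskip

\noindent\textbf{1.} We have
$\Vert\nabla_j\tau_{s_j}(X)\Vert\leq2\f^{-1}w_{x_j}(Z)$. Lemma \ref{hier} with
$S=\{j\}$, (\ref{w}) and Gr\"onwall's inequality give the usual
Lieb--Robinson bound
\begin{equation*}
N_{x_j}(\tau_{s_j}(B_j))\leq E\doteq2\f^{-1}\e^{2\lambda\T}\ .
\end{equation*}

\noindent\textbf{2.} We claim that, for all $x$, $j$ and $Y$,
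\begin{equation}
N_x(\nabla_jY)\leq D\,\e^{5\lambda\T}N_x(Y)\ . \label{closed}
\end{equation}
Write $N\doteq N_x(Y)$. By the Jacobi identity,
\begin{equation*}
\Vert[\nabla_jY,\tau_u(X)]\Vert\leq2Nw_x(Z)+\Vert[Y,\nabla_j\tau_u(X)]\Vert\ .
\end{equation*}
Let $g(u)$ be the supremum over $Z$ and $X$ of the last norm divided by
$w_x(Z)$. The element $[B_j,X]$ lies in $\U^+_{Z\cup\Lambda^{(j)}}$ and
vanishes unless $Z$ meets $\Lambda^{(j)}$. Hence
$g(s_j)\leq2N(1+\D\f^{-1})$, by (\ref{w}).

Now apply Lemma \ref{hier} to the two derivations $\nabla_j$ and
$[Y,\cdot\,]$. There are three integrands, in which $h_Z$ receives both
derivations, only $[Y,\cdot\,]$, or only $\nabla_j$. By (\ref{w}) and Step 1,
their norms are at most $w_x(Z)$ times
\begin{equation*}
2\lambda g(u')\ ,\qquad4\lambda N\ ,\qquad2\lambda E\Vert\F\Vert_1N\ ,
\end{equation*}
respectively. Gr\"onwall's inequality gives
$g\leq D(1+\lambda\T)\e^{4\lambda\T}N$ on $I$, and (\ref{closed})
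follows.\smallskip

\noindent\textbf{3.} Choose $a<b$ with $|x_a-x_b|=\Delta$. Let
$\M_j\doteq\nabla_j\cdots\nabla_1\tau_{s_0}(B_0)$. If $a\geq1$ then
\begin{equation*}
\M_a=-[\M_{a-1},\tau_{s_a}(B_a)]\ ,\qquad
[\M_{a-1},\cdot\,]=[\nabla_{a-1},[\ldots,[\nabla_1,\nabla_0]\ldots]]\ .
\end{equation*}
So, for any $a\geq0$, $\M_{b-1}$ is a signed sum of at most $2^a$ terms, each
obtained by applying $b-1$ of the derivations $\nabla_j$ to
$\tau_{s_a}(B_a)$. Steps 1 and 2 yield
\begin{equation*}
N_{x_a}(\M_{b-1})\leq2^a(D\e^{5\lambda\T})^{b-1}E\ .
\end{equation*}
Finally, by (\ref{w}),
\begin{equation*}
\Vert\M\Vert\leq2^{k-b}\Vert\M_b\Vert\leq2^{k-b}N_{x_a}(\M_{b-1})\,\D\f^{-1}\F(\Delta)\ .
\end{equation*}

(ii) Take the single term $\Psi_Z=\F(\Delta)\prod_j\sigma^3_{x_j}$ on
$Z=\{x_0,\ldots,x_k\}$. Let $B_j=\sigma^1_{x_j}$, $s_0=\T$ and
$s_1=\cdots=s_k=0$. Then $\tau_\T(B_0)=\e^{2i\T\Psi_Z}B_0$, so that
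$\Vert\M\Vert=2^k\sin(2\T\F(\Delta))$.
\end{proof}

By (ii), a bound with one factor $\F$ for each bond of a tree is false in the
class (\ref{W}).

\subsection{Interactions with Tree Decay}

For $r\geq1$, consider the trees whose leaves are labeled by $0,\ldots,r$ and
whose other vertices have degree three. There are $(2r-3)!!$ such
\emph{trivalent trees}, with $(-1)!!=1$. Each has $2r-1$ bonds. Place the
leaves at $y_0,\ldots,y_r\in\LL$ and define
\begin{equation*}
\cS(y_0,\ldots,y_r)\doteq\sum_{T\text{ trivalent}}\
\sum_{\substack{\text{positions in }\LL\text{ of}\\ \text{the inner vertices}}}\
\prod_{\text{bonds }\{z,z'\}}\F_{z,z'}\ .
\end{equation*}
In particular, $\cS(y_0,y_1)=\F_{y_0,y_1}$.

\begin{definition}[Tree decay of interactions]\mbox{}\newline
An interaction has tree decay if, for some $A\geq1$,
\begin{equation*}
\Vert\Psi\Vert_{\cS,A}\doteq\sup_{t\in\mathbb{R}}\ \sup_{r\geq1}\
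\sup_{y_0,\ldots,y_r\in\LL}\ \frac{A^{1-r}}{\cS(y_0,\ldots,y_r)}
\sum_{Z\supseteq\{y_0,\ldots,y_r\}}\kappa^{|Z|}\Vert\Psi_Z^{(t)}\Vert<\infty\ .
\end{equation*}
\end{definition}

Every short--range pair interaction has tree decay, with
$\Vert\Psi\Vert_{\cS,1}\leq\kappa^2\Vert\Psi\Vert_\infty$. Indeed, if all $y_i$
lie in $\{x,y\}$ then $\cS(y_0,\ldots,y_r)\geq\F_{x,y}$. Bounded interactions of
finite range $R$ also have tree decay, because putting all inner vertices at
$y_0$ gives
\begin{equation}
\cS(y_0,\ldots,y_r)\geq\prod_{i=1}^r\F_{y_0,y_i}\ . \label{star}
\end{equation}

For a non--empty set $S\subseteq\{1,\ldots,k\}$, we abbreviate
$\cS(x;S)\doteq\cS(x,(x_j)_{j\in S})$. Sums over $\{S_1,\ldots,S_r\}$ run over
the unordered partitions of $S$ into $r$ non--empty blocks.

\begin{lemma}[Gluing of trees]\label{glue}\mbox{}\newline
For any $x\in\LL$ and $1\leq r\leq|S|$,
\begin{equation*}
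\sum_{\{S_1,\ldots,S_r\}}\ \sum_{y_1,\ldots,y_r\in\LL}\cS(x,y_1,\ldots,y_r)
\prod_{i=1}^r\cS(y_i;S_i)\leq4^{r-1}\D^r\,\cS(x;S)\ .
\end{equation*}
\end{lemma}

\begin{proof}
Expand all factors into trees. Exactly two bonds meet at $y_i$, and by
(\ref{conv}) the sum over $y_i$ fuses them into one at the cost of a factor
$\D$. The result is a tree contributing to $\cS(x;S)$. The partition and the
original trees are determined by this tree and by its $r$ fused bonds. Fix a
planar embedding of the tree, rooted at $x$. Cutting it at the fused bonds
leaves a plane binary tree with $r$ leaves attached to the root, and this
plane tree determines the cut. The number of such trees is a Catalan number,
at most $4^{r-1}$.
\end{proof}

\begin{theorem}[Tree--decay bounds without loss]\label{thm tree}\mbox{}\newline
For any decay function, any interaction with tree decay and any potential,
\begin{equation*}
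\Vert\M\Vert\leq\big(D\,\e^{6\D\Vert\Psi\Vert_{\cS,A}\T}\big)^k\,
\cS(x_0,\ldots,x_k)\ .
\end{equation*}
\end{theorem}

\begin{proof}
Let $\lambda\doteq\D\Vert\Psi\Vert_{\cS,A}$. For $x\in\Lambda_L$ and
$\emptyset\neq S\subseteq\{1,\ldots,k\}$, define
\begin{equation*}
c_u(x;S)\doteq\sup_{X\in\U_{\{x\}},\,\Vert X\Vert\leq1}\Vert\nabla_S\tau_u(X)\Vert\ .
\end{equation*}
By (\ref{mono}) and (\ref{leib}), every $X\in\U_Z$ satisfies
\begin{equation}
\Vert\nabla_S\tau_u(X)\Vert\leq\kappa^{|Z|}\Vert X\Vert\sum_{r\geq1}\
\sum_{\{S_1,\ldots,S_r\}}\ \prod_{i=1}^r\ \sum_{y\in Z}c_u(y;S_i)\ .
\label{prod}
\end{equation}
Set $b\doteq2D_0^2\,\e^{3\lambda\T}$, where $D_0\geq8\D\f^{-1}$ is a constant
fixed below. We show by induction on $n=|S|$ that
\begin{equation}
c_u(x;S)\leq b^{2n-1}\cS(x;S)\ ,\qquad u\in I\ . \label{ind}
\end{equation}
Let $j\doteq\min S$ and $g(u)\doteq\max_xc_u(x;S)/\cS(x;S)$. We estimate the
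two terms of Lemma \ref{hier} for $Z=\{x\}$ and $s=s_j$.\smallskip

\noindent\textbf{1.} The first term vanishes unless $x\in\Lambda^{(j)}$. If
$n=1$, it is at most $2\f^{-1}\cS(x;S)$. If $n\geq2$, its norm is that of
$\nabla_{S\setminus\{j\}}\tau_{s_j}([B_j,X])$, where
$[B_j,X]\in\U_{\Lambda^{(j)}}$. Apply (\ref{prod}) and the induction
hypothesis. Given a partition of $S\setminus\{j\}$ into $r-1$ blocks, add
$\{j\}$ as an $r$--th block, attached at $y_r=x_j$. Then
$\cS(y_r;\{j\})=1$, and $\cS(x,y_1,\ldots,y_r)\geq\f^{\,r}$ by (\ref{star}),
since all these sites lie in $\Lambda^{(j)}$. By Lemma \ref{glue}, the first
term is thus at most
\begin{equation*}
2\kappa^{|\Lambda_m|}\sum_{r\geq2}(4\D\f^{-1})^r\,b^{2n-r}\,\cS(x;S)\ .
\end{equation*}

\noindent\textbf{2.} In the integrand, write $h_{\{x\}}$ as a sum over
$Z\ni x$ and apply (\ref{prod}) to each term. The set $S\setminus S'$, if not
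empty, is one more block, attached at $x\in Z$. A partition of $S$ into
$r\geq2$ blocks therefore arises in at most $r+1$ ways. The integrand is
bounded by
\begin{equation*}
2\sum_{Z\ni x}\kappa^{|Z|}\Vert\Psi_Z^{(u')}\Vert\Big(\sum_{y\in Z}c_{u'}(y;S)
+\sum_{r\geq2}(r+1)\sum_{\{S_1,\ldots,S_r\}}\prod_{i=1}^r\sum_{y\in Z}
c_{u'}(y;S_i)\Big)\ .
\end{equation*}
Sum over $Z$ at fixed attachment sites, using the definition of
$\Vert\Psi\Vert_{\cS,A}$. By the induction hypothesis and Lemma \ref{glue},
the result is at most
\begin{equation*}
2\lambda\Big(g(u')+\sum_{r\geq2}(r+1)(4A\D)^r\,b^{2n-r}\Big)\cS(x;S)\ .
\end{equation*}
The sum over $r$ is absent if $n=1$.\smallskip

\noindent\textbf{3.} For $n=1$, Gr\"onwall's inequality gives
$g\leq2\f^{-1}\e^{2\lambda\T}\leq b$. For $n\geq2$, we have shown that
\begin{equation*}
g(u)\leq(1+\lambda\T)\sum_{r\geq2}D_0^r\,b^{2n-r}
+2\lambda\Big|\int_{s_j}^ug(u')\,\dd u'\Big|\ ,
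\end{equation*}
with $D_0$ depending only on $d,\kappa,\F,m,A$. As $b\geq2D_0$, the sum is at
most $2D_0^2b^{2n-2}$. Hence $g\leq2D_0^2\e^{3\lambda\T}b^{2n-2}=b^{2n-1}$,
which proves (\ref{ind}).

Finally, apply (\ref{prod}) to $B_0$. By (\ref{star}), (\ref{ind}) and Lemma
\ref{glue},
\begin{equation*}
\Vert\M\Vert\leq\kappa^{|\Lambda_m|}\sum_{r\geq1}(4\D\f^{-1})^r\,b^{2k-r}\,
\cS(x_0,\ldots,x_k)\leq\kappa^{|\Lambda_m|}\,b^{2k}\,\cS(x_0,\ldots,x_k)\ .
\end{equation*}
\end{proof}

Response theory requires sums of multi--commutators over all positions. The
bounds of \cite{BP} are summable if $\varsigma>dk$, and for exponential decay
their sum is estimated with a factor $(k!)^d$ \cite[Proposition 4.17]{BP}.
Under tree decay, every order is summable, for every decay function:

\begin{corollary}[Summability at all orders]\mbox{}\newline
Under the conditions of Theorem \ref{thm tree},
\begin{equation*}
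\sum_{x_1,\ldots,x_k\in\LL}\sup\Vert\M\Vert\leq
\big(D\,\e^{6\D\Vert\Psi\Vert_{\cS,A}\T}\big)^k\,k!\ ,
\end{equation*}
the supremum being over the observables $B_j$ and the times $s_j\in I$.
\end{corollary}

\begin{proof}
The sum of $\cS(x_0,\ldots,x_k)$ over $x_1,\ldots,x_k$ equals
$(2k-3)!!\,\Vert\F\Vert_1^{2k-1}$, and $(2k-3)!!\leq2^kk!$.
\end{proof}

\subsection{Polynomial Decay}

We now remove the inner vertices from $\cS$. For this we assume that there is
$\theta\in(0,1]$ such that
\begin{equation}
\F(2r)\geq\theta\,\F(r)\ ,\qquad r\geq0\ . \label{doubling}
\end{equation}
For $\F(r)=(1+r)^{-\alpha}$, one can take $\theta=2^{-\alpha}$. Let
\begin{equation*}
\cG(z_1,\ldots,z_n)\doteq\sum_{T}\prod_{\{i,j\}\in T}\F_{z_i,z_j}\ ,
\end{equation*}
where $T$ runs over all trees with vertex set $\{1,\ldots,n\}$, and
$\cG(z_1)\doteq1$. The next lemma serves for both the upper and the lower
bound.

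\begin{lemma}[Degree of an additional vertex]\label{degree}\mbox{}\newline
Assume (\ref{doubling}). Let $P_y(\xi)$ be the sum $\cG(y,z_1,\ldots,z_n)$ in
which each tree carries the extra factor $\xi^{\mathfrak{d}_T(y)}$. Then there
are numbers $\nu_p\geq\theta p$ such that
\begin{equation*}
P_y(\xi)=\xi\ \cG(z_1,\ldots,z_n)\Big(\sum_{i=1}^n\F_{y,z_i}\Big)
\prod_{p=1}^{n-1}\Big(1+\frac{\xi}{\nu_p}\Big)\ .
\end{equation*}
\end{lemma}

\begin{proof}
Number the sites so that $|y-z_1|\leq\cdots\leq|y-z_n|$. Let $Q$ be the
diagonal matrix with entries $\F_{y,z_i}$, and let $H$ be the matrix of the
quadratic form $\sum_{i<j}\F_{z_i,z_j}(\phi_i-\phi_j)^2$ on $\mathbb{R}^n$.
Kirchhoff's matrix--tree theorem gives
\begin{equation*}
P_y(\xi)=\det(H+\xi Q)=\det Q\prod_{p=0}^{n-1}(\xi+\nu_p)\ ,
\end{equation*}
where $0=\nu_0\leq\nu_1\leq\cdots$ are the eigenvalues of $Q^{-1/2}HQ^{-1/2}$.
For $i<j$, we have $|z_i-z_j|\leq2|y-z_j|$ and thus
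$\F_{z_i,z_j}\geq\theta\F_{y,z_j}$. If $\phi_1=\cdots=\phi_p=0$, it follows
that
\begin{equation*}
\langle\phi,H\phi\rangle\geq\sum_{j>p}\sum_{i\leq p}\F_{z_i,z_j}\phi_j^2
\geq\theta p\,\langle\phi,Q\phi\rangle\ .
\end{equation*}
By the min--max principle, $\nu_p\geq\theta p$. The coefficient of $\xi$ in
$P_y$ comes from the trees in which $y$ is a leaf, and this fixes the
prefactor.
\end{proof}

\begin{theorem}[Tree--decay bounds -- Polynomial decay]\label{thm poly}
\mbox{}\newline
Assume (\ref{doubling}). Then $\cS(x_0,\ldots,x_k)\leq D^k\cG(x_0,\ldots,x_k)$.
In particular, for any short--range pair interaction and any potential,
\begin{equation*}
\Vert\M\Vert\leq\big(D\,\e^{6\kappa^2\D\Vert\Psi\Vert_\infty\T}\big)^k\,
\cG(x_0,\ldots,x_k)\ .
\end{equation*}
\end{theorem}

\begin{proof}
Let $a_p$ be the best constant in $\cS\leq a_p\cG$ for $n=p+2$ sites, that is,
for $p$ inner vertices. Clearly, $a_0=1$. By Lemma \ref{degree}, there is
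$c>0$, depending only on $d$ and $\F$, such that, for all $p\geq1$,
\begin{equation}
\sum_{y\in\LL}P_y(2)\leq2n\Vert\F\Vert_1(\e n)^{2/\theta}\,\cG(z_1,\ldots,z_n)
\leq\e^{c\sqrt{p}}\,\cG(z_1,\ldots,z_n)\ . \label{onepoint}
\end{equation}
For $p=1$, the only trivalent tree is a star, and (\ref{onepoint}) gives
$a_1\leq\e^c$.

Let $p\geq2$. Every trivalent tree has a bond that splits the leaves into two
sets $S_1,S_2$ with at least $n/3$ elements each. Subdivide this bond, using
$\F_{z,z'}\leq\sum_y\F_{z,y}\F_{y,z'}$. This gives
\begin{equation*}
\cS(z_1,\ldots,z_n)\leq\sum_{S_1,S_2}\ \sum_{y\in\LL}
\cS(y,z_{S_1})\,\cS(y,z_{S_2})\ ,
\end{equation*}
with the sum restricted to such splittings. The two factors have
$p_i=|S_i|-1$ inner vertices, where $p_1+p_2=p$ and
$p_i\geq\max\{1,(p-1)/3\}\geq p/4$.

Bound each factor by $a_{p_i}\cG$. Two trees on $\{y\}\cup S_1$ and
$\{y\}\cup S_2$ form one tree $T$, and a given $T$ arises in at most
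$2^{\mathfrak{d}_T(y)}$ ways. So, by (\ref{onepoint}),
\begin{equation*}
a_p\leq\e^{c\sqrt{p}}\max\{a_{p_1}a_{p_2}:p_1+p_2=p,\ p_1,p_2\geq p/4\}\ .
\end{equation*}
In this range $\sqrt{p_1}+\sqrt{p_2}\geq\frac{4}{3}\sqrt{p}$. Induction then
yields $\log a_p\leq4cp-3c\sqrt{p}$ for all $p\geq1$. The second assertion
follows from Theorem \ref{thm tree}.
\end{proof}

\begin{remark}[Exponential decay]\mbox{}\newline
Let $\mathrm{St}$ be the length of a shortest connected network in
$\mathbb{R}^d$ that contains $x_0,\ldots,x_k$. If $\F(r)=\e^{-ar}\F_0(r)$ with
$\F_0(r)=(1+r)^{-\alpha}$, then every tree in $\cS$ has length at least
$\mathrm{St}$. Hence $\cS\leq D^k\e^{-a\,\mathrm{St}}\cG_0$, where $\cG_0$ is
built from $\F_0$. So Theorem \ref{thm tree} gives decay in the Steiner length
at the full rate $a$.
\end{remark}

\subsection{Optimality for Pair Interactions\label{sec opt}}

Together with Theorem \ref{thm poly}, the next result identifies the largest
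possible multi--commutator of a pair interaction, at fixed $\T$, up to a
factor exponential in $k$.

\begin{theorem}[Matching lower bound]\label{thm opt}\mbox{}\newline
Assume (\ref{doubling}) and let $0<\T\leq1$. For any $k$ and any distinct sites
$x_0,\ldots,x_k$, there is a time--dependent pair interaction with
$\Vert\Psi\Vert_\infty\leq1$ such that
\begin{equation*}
\big\Vert[\sigma^3_{x_k},[\ldots,[\sigma^3_{x_1},\tau_\T(\sigma^+_{x_0})]\ldots]]
\big\Vert\geq(\T/D)^k\,\cG(x_0,\ldots,x_k)\ .
\end{equation*}
\end{theorem}

\begin{proof}
We write $\F_{ij}$ for $\F_{x_i,x_j}$, $\sigma_j$ for $\sigma_{x_j}$, and
$\cG(Y)$ for $\cG((x_j)_{j\in Y})$.\smallskip

\noindent\textbf{1.} Let $0\in Y\subseteq\{0,\ldots,k\}$ with $|Y|=n+1\geq2$.
Choose a random tree $T$ on $Y$, with probability proportional to its weight
in $\cG(Y)$. Apply Lemma \ref{degree} with $y=x_j$. It gives
$\mathbb{E}[\mathfrak{d}_T(j)-1]=\sum_p(1+\nu_p)^{-1}$ and, since
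$\nu_p\geq\theta$,
\begin{equation*}
\mathbb{P}(j\text{ is a leaf})=\prod_p(1+\nu_p^{-1})^{-1}\geq
\exp\big(-(1+\theta^{-1})\,\mathbb{E}[\mathfrak{d}_T(j)-1]\big)\ .
\end{equation*}
Moreover, $\sum_{j\neq0}(\mathfrak{d}_T(j)-1)<n$. By Jensen's inequality, the
set of leaves other than $0$ has expected size at least $2\beta n$, where
$2\beta\doteq\e^{-1-1/\theta}$. Its size is thus at least $\beta n$ with
probability at least $\beta$. Hence it equals some fixed set $S$ with
$|S|\geq\beta n$ with probability at least $\beta2^{-n}$. Removing these
leaves, we get
\begin{equation*}
\cG(Y)\leq(2/\beta)^n\ \cG(Y\setminus S)\prod_{j\in S}\
\sum_{i\in Y\setminus S}\F_{ij}\ .
\end{equation*}
Iteration produces sets
$\{0,\ldots,k\}=Y_1\supset\cdots\supset Y_{q+1}=\{0\}$. Put
$S_p\doteq Y_p\setminus Y_{p+1}$ and $n_p\doteq|Y_p|-1\leq(1-\beta)^{p-1}k$.
Then
\begin{equation}
\sum_{p=1}^qp|S_p|=\sum_{p=1}^qn_p\leq\frac{k}{\beta}\ ,\qquad
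\cG(Y_1)\leq(2/\beta)^{k/\beta}\prod_{p=1}^q\ \prod_{j\in S_p}\
\sum_{i\in Y_{p+1}}\F_{ij}\ . \label{batches}
\end{equation}

\noindent\textbf{2.} Take consecutive subintervals $I_1,\ldots,I_q$ of
$[0,\T]$, of lengths $2^{-p}\T$. Choose continuous functions $g_p$, supported
in $I_p$, with $0\leq g_p\leq\Vert\F\Vert_1^{-1}$ and integral
$\epsilon_p\doteq2^{-p-1}\T\Vert\F\Vert_1^{-1}$. The Hamiltonian
\begin{equation*}
\sum_{p=1}^qg_p(t)H_p\ ,\qquad
H_p\doteq\sum_{i\in Y_{p+1}}\ \sum_{j\in S_p}\F_{ij}\,\sigma_i^3\sigma_j^1\ ,
\end{equation*}
defines a pair interaction with $\Vert\Psi\Vert_\infty\leq1$. Its dynamics is
$\tau_\T=\chi_1\circ\cdots\circ\chi_q$, where $\chi_p$ is conjugation by
$\e^{i\epsilon_pH_p}$. With $\sigma_Y^+\doteq\prod_{i\in Y}\sigma_i^+$,
\begin{equation*}
\chi_p(\sigma^+_{Y_{p+1}})=\sigma^+_{Y_{p+1}}\prod_{j\in S_p}
\e^{i\vartheta_j\sigma_j^1}\ ,\qquad
\vartheta_j\doteq2\epsilon_p\sum_{i\in Y_{p+1}}\F_{ij}\in(0,1]\ .
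\end{equation*}

\noindent\textbf{3.} Let $\Pi_Y$ be the projection onto the elements $X$ with
$[\sigma_i^3,X]=2X$ for all $i\in Y$, defined as a Fourier coefficient of the
rotations generated by these $\sigma_i^3$. It is a contraction. Since
$\Pi_{Y_{p+1}}$ commutes with $\chi_p$, we have
$\Pi_{Y_p}\chi_p=\Pi_{Y_p}\chi_p\Pi_{Y_{p+1}}$. By Step 2,
\begin{equation*}
\Pi_{Y_1}\tau_\T(\sigma_0^+)=\sigma^+_{Y_1}\prod_{j=1}^ki\sin\vartheta_j\ .
\end{equation*}
Each derivation $[\sigma_j^3,\cdot\,]$ commutes with $\Pi_{Y_1}$ and acts as
$2$ on its range. The multi--commutator therefore has norm at least
$\prod_j2\sin\vartheta_j\geq\prod_j\vartheta_j$. By (\ref{batches}), this is at
least $(\T/\Vert\F\Vert_1)^k(\beta/4)^{k/\beta}\cG(Y_1)$.
\end{proof}

\begin{remark}[The set of trees]\mbox{}\newline
The sum over the trees of (\ref{old}) is
\begin{equation*}
\cG_{<}\doteq\sum_{T\in\mathcal{T}_{k+1}}\prod_{\{i,j\}\in T}\F_{x_i,x_j}
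=\prod_{j=1}^k\sum_{i<j}\F_{x_i,x_j}\ .
\end{equation*}
Applying Lemma \ref{degree} to $x_k,\ldots,x_1$ in turn gives
$\cG_<\leq\cG\leq(\e^kk!)^{1/\theta}\cG_<$. So, at fixed $k$, Theorem
\ref{thm poly} also holds with $\cG_<$. It does not hold with $\cG_<$ and a
prefactor exponential in $k$. To see this, take $\F(r)=(1+r)^{-\alpha}$,
$x_0=0$ and $x_j=(4^{k-j},0,\ldots,0)$. Then
$\cG_<\leq D^k\prod_j\F_{0,x_j}$. Joining each $j\geq1$ to $0$ or to some
$i>j$ shows that $\cG\geq k!\prod_j\F_{0,x_j}$, and Theorem \ref{thm opt}
applies.
\end{remark}

\begin{remark}[An autonomous example]\mbox{}\newline
The decay $\cG_<$ is already attained by the Ising model
$\Psi_{\{x,y\}}=\F_{x,y}\sigma_x^3\sigma_y^3$, $x\neq y$. For distinct sites,
the elements $b_j\doteq\tau_{s_j}(\sigma^+_{x_j})$ satisfy
$b_jb_l=\exp(4i(s_j-s_l)\F_{x_j,x_l})\,b_lb_j$ and
$\Vert b_k\cdots b_0\Vert=1$. Hence
\begin{equation*}
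\Vert\M\Vert=\prod_{j=1}^k2\Big|\sin\Big(2\sum_{l<j}(s_j-s_l)\F_{x_j,x_l}\Big)\Big|\ .
\end{equation*}
Choose $s_j\in\{0,\T\}$ successively, so that at least half of
$\sum_{l<j}\F_{x_j,x_l}$ comes from indices with $s_l\neq s_j$. If
$2\T\Vert\F\Vert_1\leq1$, this gives $\Vert\M\Vert\geq\T^k\cG_<$.
\end{remark}

\section{Light Cones for Multi--Commutators\label{sec cone}}

\subsection{Causal Networks}

Let $p_j\doteq(x_j,s_j)\in\mathbb{R}^d\times\mathbb{R}$ and fix a velocity
$v\geq0$. A polygonal path in space--time is \emph{monotone} if time is
non--decreasing along it, or non--increasing along it. The \emph{cost} of a
segment from $(y,u)$ to $(y',u')$ is $(|y-y'|-v|u-u'|)_+$. The cost of a path
is the sum of the costs of its segments.

\begin{definition}[Causal Steiner length]\mbox{}\newline
$\cL_v$ is the infimum of the total cost of monotone paths
$\gamma_1,\ldots,\gamma_k$ such that $\gamma_j$ joins $p_j$ to a point of
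$\{p_0\}\cup\gamma_1\cup\cdots\cup\gamma_{j-1}$.
\end{definition}

With $\rho_j\doteq\min_{i<j}(|x_j-x_i|-v|s_j-s_i|)_+$, one has
\begin{equation}
\max_{1\leq j\leq k}\rho_j\leq\cL_v\leq\sum_{j=1}^k\rho_j\ ,\qquad
\cL_v\geq\mathrm{St}-kv\T\ . \label{L}
\end{equation}
The upper bound is obtained from straight segments. For the first lower bound,
continue $\gamma_j$ along the earlier paths, keeping its direction of time,
until it reaches some $p_i$ with $i<j$. For the second, note that each path
lasts at most $\T$ and that the projections of the paths connect all the sites.

Thus $\cL_v=0$ exactly when every $p_j$, $j\geq1$, lies in the light cone of
some $p_i$ with $i<j$. For $k=1$, $\cL_v=(|x_1-x_0|-v|s_1-s_0|)_+$. If the
sites are at mutual distance at least $r$ then $\cL_v\geq k(r/2-v\T)$, which
leads to the type of decay found in \cite{MYLZ}.

\subsection{Lieb--Robinson Bounds Uniform in Time}

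Let $\ell(Z)$ be the least Euclidean length of a tree with vertex set $Z$. Then
$|Z|\leq\ell(Z)+1$. Any two sites of $Z$ are at distance at most $\ell(Z)$, and
they are joined by a polygon of length at most $2\ell(Z)$ that visits all of
$Z$. We assume that, for some $\mu>0$,
\begin{equation}
J\doteq\sup_{t\in\mathbb{R}}\ \sup_{x\in\LL}\ \sum_{Z\ni x}\kappa^{|Z|}\,
\e^{6\mu\ell(Z)}\Vert\Psi_Z^{(t)}\Vert<\infty\ . \label{J}
\end{equation}
This implies (\ref{W}) for every power law. It holds for all $\mu$ if the
interaction is bounded and has finite range, and for small $\mu$ if it is an
exponentially decaying pair interaction.

\begin{theorem}[Light cone for multi--commutators]\label{thm cone}\mbox{}\newline
Assume (\ref{J}) and set $v\doteq c_\mu J/\mu$, where
$c_\mu\doteq2\mu+2\e^\mu(1+\mu^{-1})$. Then, for any potential, any $k$, and all
sites and times,
\begin{equation*}
\Vert\M\Vert\leq D^k\,\e^{-\mu\cL_v}\ ,
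\end{equation*}
with $D$ depending only on $d,\kappa,m,\mu$.
\end{theorem}

\begin{proof}
\textbf{1. Words.} A \emph{word} is a finite product of \emph{letters} of two
kinds. Each letter has a \emph{trace} in space--time and a \emph{mass} at one
site.

\begin{itemize}
\item A point letter is $\tau_u(X)$ with $X\in\U_{\{x\}}$ unitary. Its trace
is $\{(x,u)\}$ and it has mass $1$ at $x$.

\item A line letter is $V_{\{x\}}(u,u')$. Its trace is the segment from
$(x,u)$ to $(x,u')$ and it has mass $J|u-u'|$ at $x$.
\end{itemize}

\noindent A word $W$ is regarded together with its list of letters. Its trace
is the union of their traces, and $\mathfrak{m}_W(x)$ is their total mass at
$x$. Every word has norm $1$.

Call an index $l\geq1$ \emph{new} if $x_l\neq x_i$ for all $i<l$. With
$\varepsilon\doteq\mu/\sum_{x\in\LL}\e^{-\mu|x|}$, define
\begin{equation*}
\phi_j(x)\doteq\varepsilon\sum_{l\geq j,\ l\text{ new}}\e^{-\mu|x-x_l|}\ ,\qquad
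\Phi_j(W)\doteq\sum_x\mathfrak{m}_W(x)\phi_j(x)\ .
\end{equation*}
New indices have distinct sites, so $0\leq\phi_{j+1}\leq\phi_j\leq\mu$.

For a subset $\Gamma$ of space--time, let $\cL_j(\Gamma)$ be the infimum of the
total cost of monotone paths $\gamma_j,\ldots,\gamma_k$ such that $\gamma_l$
joins $p_l$ to $\Gamma\cup\gamma_j\cup\cdots\cup\gamma_{l-1}$. Set
$\cL_{k+1}\doteq0$. For every monotone path $\gamma$ from $p_j$ to $\Gamma$,
\begin{equation}
\cL_j(\Gamma)\leq\mathrm{cost}(\gamma)+\cL_{j+1}(\Gamma\cup\gamma)\ .
\label{bellman}
\end{equation}

\noindent\textbf{2. The induction.} We claim that there is a constant $D_1$
such that
\begin{equation}
\Vert\nabla_k\cdots\nabla_jW\Vert\leq D_1^{k+1-j}
\exp\big(\Phi_j(W)-\mu\cL_j(\Gamma)\big) \label{claim}
\end{equation}
for $1\leq j\leq k+1$, every word $W$, and every set $\Gamma$ containing the
trace of $W$ and the points $p_0,\ldots,p_{j-1}$. This is clear for $j=k+1$.
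Assume it for $j+1$, and fix $W$ and $\Gamma$.

Consider a word $W'$ whose trace lies in $\Gamma\cup\gamma$, for a monotone
path $\gamma$ from $p_j$ to $\Gamma$. Suppose that
$\mathfrak{m}_{W'}-\mathfrak{m}_W$ is non--negative, with total mass
$\varrho$. We call $\e^{\mu(\varrho+\mathrm{cost}(\gamma))}$ the \emph{price}
of $W'$. By the induction hypothesis, (\ref{bellman}) and
$\phi_{j+1}\leq\mu$,
\begin{equation*}
\Vert\nabla_k\cdots\nabla_{j+1}W'\Vert\leq D_1^{k-j}
\exp\big(\Phi_{j+1}(W)-\mu\cL_j(\Gamma)\big)\,\mathrm{price}(W')\ .
\end{equation*}
It therefore suffices to expand $\nabla_jW$ as a sum or integral of such
words, with \emph{total price} at most $D_1\exp(\Phi_j(W)-\Phi_{j+1}(W))$. In
the total, each price is weighted by the modulus of its coefficient.\smallskip

\noindent\textbf{3. Inside the light cone.} Suppose that some
$(y,u)\in\Gamma$ satisfies $|y-x_j|\leq v|u-s_j|$. Write
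$\nabla_jW=\tau_{s_j}(B_j)W-W\tau_{s_j}(B_j)$ and expand $B_j$ into monomials.
Let $\gamma$ make a tour of $\Lambda^{(j)}$ at time $s_j$, from $p_j$ back to
$p_j$, and then go straight to $(y,u)$. Its cost is at most
$2\ell(\Lambda_m)$, and $\varrho=|\Lambda_m|$. By (\ref{mono}), the total price
is at most $D$, as required.\smallskip

\noindent\textbf{4. Outside the light cone.} Suppose now that
\begin{equation}
|y-x_j|>v|u-s_j|\qquad\text{for all }(y,u)\in\Gamma\ . \label{spacelike}
\end{equation}
Then $j$ is new, because $p_0,\ldots,p_{j-1}\in\Gamma$. By the Leibniz rule,
$\nabla_jW$ is a sum of terms in which $\nabla_j$ acts on one letter.

Take first a point letter with trace $(y_0,u_0)$. Apply Lemma \ref{hier} with
$Z=\{y_0\}$, $S=\{j\}$ and $s=s_j$. In the first term, which requires
$y_0\in\Lambda^{(j)}$, expand $B_j$ into monomials. In the second, expand
$h_{\{y_0\}}(u_1)$ into monomials on sets $Z_1\ni y_0$. By the Leibniz rule,
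$\nabla_j$ then acts on a point letter with trace $(y_1,u_1)$, where
$y_1\in Z_1$, and we iterate. After $n$ steps the remainder has norm at most
$2(DJ|u_0-s_j|)^n/n!$, which tends to zero. We obtain an expansion indexed by
$n\geq0$ and by chains
\begin{equation*}
y_{i-1},y_i\in Z_i\quad(1\leq i\leq n)\ ,\qquad y_n\in\Lambda^{(j)}\ ,\qquad
(u_0,u_1,\ldots,u_n,s_j)\text{ monotone}\ .
\end{equation*}
The coefficients of the words of one chain have total modulus at most
\begin{equation*}
2\kappa^{|\Lambda_m|}\prod_{i=1}^n2\kappa^{|Z_i|}\Vert\Psi_{Z_i}^{(u_i)}\Vert\,
\dd u_i\ .
\end{equation*}

In these words the original letter is moved in time but stays at $y_0$. The
added letters are one monomial on each $Z_i$, one monomial on $\Lambda^{(j)}$,
and two line letters for each time step. Thus
\begin{equation*}
\varrho=\sum_{i=1}^n|Z_i|+|\Lambda_m|+2J|u_0-s_j|\ .
\end{equation*}
The moved and added letters have their traces on the following monotone path.
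It starts at $(y_0,u_0)\in\Gamma$, stays at $y_0$ until time $u_1$, visits all
of $Z_1$ at that time and ends this visit at $y_1$. It continues in the same
way, and finally visits $\Lambda^{(j)}$ at time $s_j$, ending at $p_j$. Its
cost is at most $2\sum_i\ell(Z_i)+2\ell(\Lambda_m)$. We also have
$|y_0-x_j|\leq\sum_i\ell(Z_i)+\ell(\Lambda_m)$. Hence the price is at most
\begin{equation*}
D\,\e^{2\mu J|u_0-s_j|-2\mu|y_0-x_j|}\prod_{i=1}^n\e^{\mu+5\mu\ell(Z_i)}\ .
\end{equation*}
Given $Z_i$, there are $|Z_i|\leq(1+\mu^{-1})\e^{\mu\ell(Z_i)}$ choices for
$y_i$. By (\ref{J}), each step of the chain then contributes at most
$2\e^\mu(1+\mu^{-1})J\,\dd u_i$. Integrating over the ordered times and summing
over $n$, we bound the total price for this letter by
\begin{equation*}
D\exp\big(c_\mu J|u_0-s_j|-2\mu|y_0-x_j|\big)\leq D\,\e^{-\mu|y_0-x_j|}\ ,
\end{equation*}
where we used (\ref{spacelike}) and the definition of $v$.

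For a line letter at a site $x$, Duhamel's formula gives
\begin{equation*}
\nabla_jV_{\{x\}}(u,u')=i\int_{u'}^uV_{\{x\}}(u,u_0)
\big(\nabla_jh_{\{x\}}(u_0)\big)V_{\{x\}}(u_0,u')\,\dd u_0\ .
\end{equation*}
The two line letters on the right have together the same trace and mass as the
original one. Expand $h_{\{x\}}(u_0)$ into monomials on sets $Z_0\ni x$ and
proceed as above. The path now starts at $(x,u_0)\in\Gamma$ with an additional
visit of $Z_0$, which contributes a factor at most $DJ\,\dd u_0$. The total
price for this letter is at most $DJ|u-u'|\,\e^{-\mu|x-x_j|}$.

Summing over all letters, and recalling that $j$ is new, we find a total price
of at most
\begin{equation*}
D\sum_x\mathfrak{m}_W(x)\,\e^{-\mu|x-x_j|}
=\frac{D}{\varepsilon}\big(\Phi_j(W)-\Phi_{j+1}(W)\big)
\leq\frac{D}{\varepsilon}\,\e^{\Phi_j(W)-\Phi_{j+1}(W)}\ .
\end{equation*}
The constants in Steps 3 and 4 depend only on $d,\kappa,m,\mu$. This proves
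(\ref{claim}).\smallskip

\noindent\textbf{5. Conclusion.} Expand $B_0$ into monomials and apply
(\ref{claim}) with $j=1$ and $\Gamma=\Lambda^{(0)}\times\{s_0\}$. Each of these
words has $\Phi_1(W)\leq\mu|\Lambda_m|$. A path that ends in $\Gamma$ can be
continued to $p_0$ at constant time, so that
$\cL_v\leq\cL_1(\Gamma)+k\ell(\Lambda_m)$. The assertion follows from
(\ref{mono}).
\end{proof}

\begin{remark}\mbox{}\newline
For $d\geq2$, Condition (\ref{J}) cannot be replaced by (\ref{W}) with
$\F(r)=\e^{-ar}(1+r)^{-\alpha}$. Let the sites fill a square grid with large
spacing $r$. Then $\cL_v$ is at least of order $kr$, by (\ref{L}), while
$\Delta$ is of order $\sqrt{k}\,r$. For large $k$, Theorem \ref{thm diam} (ii)
contradicts any bound $D^k\e^{-\mu\cL_v}$.
\end{remark}

\end{document}
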